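\documentclass[reqno,12pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\bur}{bur}

\newtheorem{ul}{Lemma}
\newtheorem*{utmA}{Theorem A}
\newtheorem*{utmB}{Corollary B}
\newtheorem*{utmC}{Corollary C}

\theoremstyle{definition}
\newtheorem*{ur}{Remark}
\newtheorem{ue}{Example}

\title[Totally disconnected sets in Suslinian plane continua]{A short proof on totally disconnected sets in Suslinian plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on buried points, Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg proved that a totally disconnected Borel subset of a Suslinian plane continuum fails to be zero-dimensional at only countably many points. We give a short proof of this theorem. Two applications of the pigeonhole principle produce six points, and these points yield two connected sets which must cross in a disc and yet are disjoint. The proof needs neither a Cantor scheme nor an embedding in a locally connected continuum, and it shows that the set need not be Borel.
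\end{abstract}

\maketitle

\section{Introduction}

The \textbf{buried points} of a continuum $X\subset\mathbb R^2$ are the points of $X$ which lie on the boundary of no component of $\mathbb R^2\setminus X$. They form a set denoted $\bur(X)$.

Questions about Julia sets led Curry, Mayer and Tymchatyn to ask whether a totally disconnected set of buried points has to be zero-dimensional \cite{cr,fee}. Van Mill and Tuncali \cite{w4} showed that it does not. In their example the continuum is Suslinian, and zero-dimensionality of the buried set fails on a countably infinite set. Lipham, van Mill, Tuncali, Tymchatyn and Valkenburg \cite{five} then proved that, in a Suslinian plane continuum, it can never fail on a larger set. Their result is the case of the following theorem in which $Y$ is Borel.

\begin{utmA}
Every totally disconnected subset $Y$ of a Suslinian plane continuum $X$ is zero-dimensional at each point outside of a countable set.
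\end{utmA}

The only earlier proof known to us is the one in \cite{five}. It enlarges $X$ to a locally connected Suslinian continuum, and uses the Borel hypothesis to find a Cantor set of exceptional points. Two separation arguments then show how to shrink an open set away from a given point and how to split it in two. Finally, the splitting is repeated along a binary tree to obtain uncountably many disjoint continua.

The proof in \S3 does without these steps. It keeps three ideas from \cite[\S3]{five}: attaching a continuum $F(z)$ to each exceptional point $z$, using the Suslinian property to make small pieces of these continua meet, and comparing four arcs or neighborhoods by their cyclic order on a circle. We make two changes. First, $F(z)$ is defined with open subsets of a disc rather than of $X$, so local connectedness comes for free. Second, we take \emph{two} pieces of each $F(z)$, an inner one and an outer one. The inner pieces join one pair of opposite neighborhoods and the outer pieces join the other pair, which is already a contradiction.

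For completeness, in \S4 we recover the two applications given in \cite{five}.

\begin{utmB}
Suppose that all complementary components of a plane continuum $X$ have locally connected boundaries, and that $\bur(X)$ is totally disconnected. Then there are only countably many points at which $\bur(X)$ is not zero-dimensional.
\end{utmB}

\begin{utmC}
Under the same hypotheses:
\begin{itemize}
\item[\textnormal{(i)}] $\bur(X)$ is zero-dimensional or weakly $1$-dimensional;
\item[\textnormal{(ii)}] the first alternative holds whenever $\bur(X)$ is almost zero-dimensional.
\end{itemize}
\end{utmC}

In \S5 we recall examples which mark the limits of Theorem A.

\section{Definitions}

A \textbf{continuum} is a non-empty compact connected metric space. A space is \textbf{Suslinian} if it does not contain uncountably many pairwise disjoint non-degenerate continua.

As in \cite{five}, we call $Y$ \textbf{totally disconnected} if for all distinct $y,y'\in Y$ some clopen subset of $Y$ contains $y$ but not $y'$. We say that $Y$ is \textbf{zero-dimensional at} $y$ if every neighborhood of $y$ contains a clopen neighborhood of $y$. The points at which this fails form the set $\Lambda(Y)$.

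Two further notions appear only in the corollaries. A $1$-dimensional space $Y$ is \textbf{weakly $\mathbf 1$-dimensional} if $\Lambda(Y)$ is zero-dimensional. A space is \textbf{almost zero-dimensional} if each point has arbitrarily small neighborhoods which are intersections of clopen sets.

The proof of Theorem A rests on three classical facts.
\begin{itemize}
\item[(F1)] The intersection of a downward directed family of continua in the plane is a continuum \cite[\S6.1]{eng}.
\item[(F2)] If $x$ is a point of a non-degenerate continuum, then every neighborhood of $x$ contains a non-degenerate subcontinuum through $x$ (boundary bumping \cite[Theorem 5.4]{nad}).
\item[(F3)] If $a_1,a_2,a_3,a_4$ are distinct points in cyclic order on the boundary of a closed disc, then every path in the disc from $a_1$ to $a_3$ meets every path in the disc from $a_2$ to $a_4$ (see \cite[Lemma 2]{mae}, where the disc is a rectangle).
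\end{itemize}

\section{Main Result}

Let $X$ be a plane continuum, $Y\subset X$, and $D\subset\mathbb R^2$ a closed round disc with boundary circle $S$. Call a set $V\subset D$ \textbf{admissible} if it is relatively open in $D$ and $\overline V\cap Y\subset V$. The intersection of two admissible sets is admissible. So is each component $W$ of an admissible set $V$, because $W$ is open in $D$ by local connectedness, and $\overline W\cap Y\subset\overline W\cap V=W$.

For $y\in Y\cap D$ let $\mathcal U_y$ be the family of connected admissible sets containing $y$ (one of them is $D$), and let
$$F(y)=\bigcap_{U\in\mathcal U_y}\overline U.$$

\begin{ul}\label{F}
Let $y\in Y\cap D$.
\begin{itemize}
\item[\textnormal{(i)}] $F(y)$ is a subcontinuum of $X$ containing $y$.
\item[\textnormal{(ii)}] If no clopen neighborhood of $y$ in $Y$ lies in $D$, then every member of $\mathcal U_y$ meets $S$, and so does $F(y)$.
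\item[\textnormal{(iii)}] If $Y$ is totally disconnected and $y_0,\ldots,y_n\in Y\cap D$ are distinct, $n\geq1$, then there are pairwise disjoint sets $U_i\in\mathcal U_{y_i}$.
\end{itemize}
\end{ul}

\begin{proof}
(i) Any two members of $\mathcal U_y$ contain a third, namely the component of $y$ in their intersection. So $F(y)$ is a continuum by (F1). For each $\delta>0$ the set $\{x\in D:d(x,X)<\delta\}$ contains $Y\cap D$ and is therefore admissible. Its closure contains $F(y)$. Hence $F(y)\subset X$.

(ii) If $U\in\mathcal U_y$ missed $S$, it would be open in the plane, and $U\cap Y=\overline U\cap Y$ would be a clopen neighborhood of $y$ in $Y$ lying in $D$. Thus the compact sets $\overline U\cap S$ are non-empty. They are downward directed, so $F(y)\cap S\neq\varnothing$.

(iii) Partition $Y$ into clopen sets $C_0,\ldots,C_n$ with $y_i\in C_i$, and let
$$V_i=\{x\in D:d(x,C_i)<d(x,Y\setminus C_i)\}.$$
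These sets are open in $D$ and pairwise disjoint, and $C_i\cap D\subset V_i$. In particular they cover $Y\cap D$, so each is admissible. Let $U_i$ be the component of $y_i$ in $V_i$.
\end{proof}

\begin{ul}\label{cross}
Let $a_1,a_2,a_3,a_4$ be distinct points of $S$ in cyclic order. Then every continuum $P\subset D$ containing $a_1$ and $a_3$ meets every connected set $Q\subset D$ containing $a_2$ and $a_4$.
\end{ul}

\begin{proof}
Components of relatively open subsets of $D$ are path-connected. So if $Q\subset D\setminus P$, there is a path $\beta$ in $D\setminus P$ from $a_2$ to $a_4$. Then $P\subset D\setminus\beta$, and for the same reason there is a path in $D\setminus\beta$ from $a_1$ to $a_3$. This contradicts (F3).
\end{proof}

\begin{ul}\label{hub}
Let $Z$ be an uncountable set, and for each $z\in Z$ let $M(z)$ be a non-degenerate continuum in a Suslinian space $X$. Then there exists $w\in Z$ such that $M(z)$ meets $M(w)$ for uncountably many $z\in Z$.
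\end{ul}

\begin{proof}
Let $T\subset Z$ be maximal such that $M(t)\cap M(t')=\varnothing$ for all distinct $t,t'\in T$. Then $T$ is countable, and every $M(z)$ meets $M(w)$ for some $w\in T$. One $w$ serves for uncountably many $z$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\Lambda(Y)$ is uncountable. For each $z\in\Lambda(Y)$ there are an open disc $B$ containing $z$ and a concentric closed disc $D$ of twice the radius, with rational center and radius, such that no clopen neighborhood of $z$ in $Y$ lies in $D$. There are only countably many such pairs of discs. Fix one pair $B\subset D$ which serves for all $z$ in an uncountable set $Z\subset\Lambda(Y)$, and define $S$, $\mathcal U_z$ and $F(z)$ with respect to this $D$.

For each $z\in Z$, Lemma \ref{F} shows that $F(z)$ is a subcontinuum of $X$ which contains $z$ and meets $S$. Applying (F2) at $z$ and at a point of $F(z)\cap S$, we obtain non-degenerate continua $K(z)$ and $L(z)$ with
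$$z\in K(z)\subset F(z)\cap B\qquad\text{and}\qquad L(z)\subset F(z)\setminus B.$$
By Lemma \ref{hub} there are $z_0\in Z$ and an uncountable $Z'\subset Z\setminus\{z_0\}$ such that $K(z)$ meets $K(z_0)$ for all $z\in Z'$. By Lemma \ref{hub} again, now for the continua $L(z)$ with $z\in Z'$, there are distinct points $z_1,\ldots,z_5\in Z'$ such that
\begin{equation}\label{meet}
K(z_i)\cap K(z_0)\neq\varnothing\quad\text{and}\quad L(z_i)\cap L(z_5)\neq\varnothing\qquad(1\leq i\leq4).
\end{equation}

By Lemma \ref{F}(iii) there are pairwise disjoint sets $U_i\in\mathcal U_{z_i}$, $0\leq i\leq5$. They are open in $D$, and $K(z_j)\cup L(z_j)\subset\overline{U_j}$. Hence
\begin{equation}\label{miss}
U_i\cap\big(U_j\cup K(z_j)\cup L(z_j)\big)=\varnothing\qquad(i\neq j).
\end{equation}
For $1\leq i\leq4$ choose $a_i\in U_i\cap S$, by Lemma \ref{F}(ii). After renumbering $z_1,\ldots,z_4$, which does not affect \eqref{meet}, the points $a_1,a_2,a_3,a_4$ are in cyclic order. For $i=1,3$ let $A_i$ be a path in $U_i$ from $a_i$ to $z_i$. Put
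\begin{align*}
P&=A_1\cup K(z_1)\cup K(z_0)\cup K(z_3)\cup A_3,\\
Q&=U_2\cup L(z_2)\cup L(z_5)\cup L(z_4)\cup U_4.
\end{align*}
By \eqref{meet}, $P$ is a continuum in $D$ containing $a_1$ and $a_3$. For $i=2,4$ the set $U_i\cup L(z_i)$ lies between $U_i$ and $\overline{U_i}$, and is therefore connected. So by \eqref{meet}, $Q$ is a connected subset of $D$ containing $a_2$ and $a_4$.

By \eqref{miss}, the paths $A_1\subset U_1$ and $A_3\subset U_3$ miss $Q$, and the sets $U_2$ and $U_4$ miss $P$. The remaining three pieces of $P$ lie in $B$, while the remaining three pieces of $Q$ lie outside of $B$. Thus $P\cap Q=\varnothing$, contrary to Lemma \ref{cross}.
\end{proof}

\begin{ur}
Total disconnectedness was used only to partition $Y$ into clopen sets separating $z_0,\ldots,z_5$. This is possible as soon as these points lie in different quasi-components of $Y$. So we may run the proof on a subset of $\Lambda(Y)$ with exactly one point in each quasi-component of $Y$ that meets $\Lambda(Y)$. The conclusion is that \emph{for an arbitrary subset $Y$ of a Suslinian plane continuum, $\Lambda(Y)$ is covered by countably many quasi-components of $Y$.}
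\end{ur}

\section{Corollaries}

The deductions are those of \cite{five}. Curry, Mayer and Tymchatyn \cite{fee} proved that a plane continuum is Suslinian if its buried set is Suslinian and its complementary components have locally connected boundaries. A totally disconnected set contains no non-degenerate continuum, so it is Suslinian. Thus in Corollary B the continuum $X$ is Suslinian, and Theorem A applies to $Y=\bur(X)$.

A totally disconnected plane set has empty interior, and hence dimension at most $1$. Since countable metric spaces are zero-dimensional, Corollary C(i) follows from Corollary B. Part (ii) then follows from Lipham's theorem that a weakly $1$-dimensional space cannot be almost zero-dimensional \cite[Theorem 1]{co2h}.

\section{Examples}

The following known examples show that the remaining hypotheses of Theorem A are needed, and that its conclusion is sharp.

\begin{ue}
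\emph{Countable} cannot be replaced by \emph{finite}. The Suslinian plane continuum of van Mill and Tuncali \cite{w4} has a totally disconnected buried set $Y$ with $\Lambda(Y)$ infinite. A locally connected version is given in \cite[\S5]{five}.
\end{ue}

\begin{ue}
Neither \emph{Suslinian} nor \emph{plane} can be omitted. The Lelek fan is a plane continuum whose endpoint set is uncountable, totally disconnected and nowhere zero-dimensional. Minc and Tymchatyn found a non-planar Suslinian dendroid with a homeomorphic endpoint set; the construction appears in \cite[\S5.3]{end}.
\end{ue}

\begin{ue}
It is not enough to assume that all connected subsets of $Y$ are degenerate. Cook and Lelek constructed a Suslinian chainable (hence planar) continuum containing such a set $Y$ in which one quasi-component is uncountable; see the account in \cite[Example A]{chain}. That quasi-component lies in $\Lambda(Y)$.
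\end{ue}

\begin{thebibliography}{99}

\bibitem{cr} C. P. Curry and J. C. Mayer, Buried points in Julia sets, J. Difference Equ. Appl. 16 (2010), 435--441.

\bibitem{fee} C. P. Curry, J. C. Mayer and E. D. Tymchatyn, Topology and measure of buried points in Julia sets, Fund. Math. 222 (2013), 1--17.

\bibitem{eng} R. Engelking, General Topology, revised and completed edition, Heldermann Verlag, Berlin, 1989.

\bibitem{chain} D. S. Lipham, Totally disconnected subsets of chainable continua, arXiv:2204.01493 (2022).

\bibitem{co2h} D. S. Lipham, A dichotomy for spaces near dimension zero, Topology Appl. 336 (2023), 108611.

\bibitem{end} D. S. Lipham, Endpoints of smooth plane dendroids, arXiv:2405.01706 (2024).

\bibitem{five} D. Lipham, J. van Mill, M. Tuncali, E. Tymchatyn and K. Valkenburg, Buried points of plane continua, arXiv:2401.10206 (2024).

\bibitem{mae} R. Maehara, The Jordan curve theorem via the Brouwer fixed point theorem, Amer. Math. Monthly 91 (1984), 641--643.

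\bibitem{w4} J. van Mill and M. Tuncali, Plane continua and totally disconnected sets of buried points, Proc. Amer. Math. Soc. 140 (2012), 351--356.

\bibitem{nad} S. B. Nadler Jr., Continuum Theory: An Introduction, Marcel Dekker, New York, 1992.

\end{thebibliography}
\end{document}
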